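\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}\newcommand{\HH}{\mathbb H}\newcommand{\V}{\mathbb V}
\newcommand{\B}{\mathbb B}\newcommand{\K}{\mathbb K}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}\newcommand{\W}{\mathbb W}
\newcommand{\RR}{\mathscr R}\newcommand{\GG}{\mathscr G}\newcommand{\CC}{\mathscr C}
\newcommand{\EE}{\mathscr E}\newcommand{\OO}{\mathscr O}\newcommand{\LL}{\mathcal L}
\newcommand{\dd}{\mathrm d}\newcommand{\e}{\mathrm e}\newcommand{\vv}{\varepsilon}
\newcommand{\pp}{\partial}\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\dm}{\mathbf d}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

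\title{\bf Exponential Convergence of Non-Linear Monotone SPDEs Driven by One Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Solutions of the porous medium equation and of the $p$-Laplace equation ($p>2$) on a bounded domain decay algebraically. We prove that, in every dimension, an additive noise consisting of a single Brownian motion can make the convergence exponential, uniformly in the initial datum. This happens for every non-zero, non-negative spatial profile of the noise, and for an open and dense set of profiles supported in any prescribed ball. In dimension one it happens for every non-zero, spatially regular noise. In each higher dimension we construct a smooth non-zero noise for which the convergence stays algebraic. The proofs combine comparison principles with a study of the support of the invariant measure by rapidly oscillating controls.
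\end{abstract}

\section{Introduction}

Let $D\subset\R^d$ be a bounded connected open set with smooth boundary, let $r>1$ and $p=r+1$. Because their diffusivity vanishes at zero, the porous medium equation and the $p$-Laplace equation on $D$ relax only at the rate $t^{-1/(r-1)}$; see \cite{AP,V}. We ask how much noise is needed to make this rate exponential. Consider, with zero Dirichlet boundary condition,
\begin{align}
\dd X_t&=\Delta(|X_t|^{r-1}X_t)\,\dd t+\sigma\,\dd W_t &&\text{on }\HH=H^{-1}(D),\label{PM}\\
\dd X_t&=\operatorname{div}(|\nabla X_t|^{p-2}\nabla X_t)\,\dd t+\sigma\,\dd W_t &&\text{on }\HH=L^2(D).\label{PL}
\end{align}
Here $\sigma>0$, and $W$ is a centered Wiener process in the Banach space
$$\K=C(\bar D)\ \text{ for }\eqref{PM},\qquad \K=\{g\in C^2(\bar D):g|_{\pp D}=0\}\ \text{ for }\eqref{PL}.$$
Let $E$ be the support of the law of $W_1$, a closed subspace of $\K$. The main example is $W_t=g\beta_t$ with a real Brownian motion $\beta$, for which $E=\R g$. We write $X^x_t$ for the solution starting at $x$, $P_t$ for the Markov semigroup, and $\mu$ for its unique invariant probability measure.

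Two kinds of rates are known. The first ignores the noise: monotonicity of the drift gives
\begin{equation}\label{ALG}
\dm_t:=\sup_{x,y\in\HH}|X_t^x-X_t^y|_\HH\le Ct^{-\frac1{r-1}},\qquad t>0,
\end{equation}
see \cite{DRRW,L}, and \cite{DGT} for the same rate with multiplicative noise. The second is exponential convergence in total variation, and even from $L^2(\mu)$ to $L^\infty$. It was obtained by Liu \cite{L} and Wang \cite{W15,W15b} through coupling methods going back to \cite{W07}. These methods need the range of the noise to contain the energy space, which confines them, for \eqref{PM} and \eqref{PL}, to $d=1$ and to noise acting on every mode; see the discussions in \cite{DGT,BT}. Whether a degenerate noise can improve on \eqref{ALG} at all is stated as an open question for \eqref{PL} by Barrera and T\"olle \cite[Section 3]{BT}.

The estimate we are after is
\begin{equation}\label{EXP}
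\E\sup_{x,y\in\HH}|X_t^x-X_t^y|_\HH^q\le C_q\,t^{-\frac q{r-1}}\exp\Big[-\lambda\,\sigma^{\frac{2(r-1)}{r+1}}\,t\Big],\qquad t,\sigma>0,\ q\ge1,
\end{equation}
where $\lambda>0$ and $C_q$ do not depend on $t,\sigma$, and $\lambda$ does not depend on $q$. It implies the same bound for $\sup_x\W_q(P_t(x,\cdot),\mu)^q$, where $\W_q$ is the Wasserstein distance on $\HH$. The power of $\sigma$ is dictated by scaling, and agrees with the one found in \cite{W15} for non-degenerate noise.

\begin{thm}\label{MAIN} Consider either \eqref{PM} or \eqref{PL}.
\begin{enumerate}
\item[$(1)$] For every $d\ge1$ there is an open set $\GG\subset\K$, containing all non-negative $g\ne0$, such that \eqref{EXP} holds whenever $E\cap\GG\ne\emptyset$. In particular it holds for $W_t=g\beta_t$ with $g\in\GG$.
\item[$(2)$] Let $U\subset D$ be non-empty, open and connected. For \eqref{PM}, $\GG$ is dense in $C(\bar D)$ and $\GG\cap C_c(U)$ is dense in $C_c(U)$, in the uniform norm. For \eqref{PL} with $d\ge2$, $\GG\cap C_c^\infty(U)$ is dense in $C_c^\infty(U)$.
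\item[$(3)$] Let $d=1$. For \eqref{PM}, assume that $W$ is a Wiener process in $\{g\in C^1(\bar D):g|_{\pp D}=0\}$. Then \eqref{EXP} holds as soon as $W\ne0$.
\item[$(4)$] Let $d\ge2$ and let $D$ be the unit ball. There are $g,x\in C_c^\infty(D)$ with $g\neq0$, and $c,\gamma>0$, such that for $W_t=g\beta_t$ and $\sigma=1$,
$$\W_1(P_t(x,\cdot),\mu)\ge ct^{-\gamma},\qquad t\ge1.$$
\end{enumerate}
\end{thm}

Thus the question in \cite{BT} has a positive answer: one Brownian motion acting in an arbitrarily small ball lowers the $\vv$-mixing time from $O(\vv^{2-p})$ to $O(\log\frac1\vv)$. By (4), exceptional profiles do exist when $d\ge2$. Unlike \cite{L,W15}, we make no claim about total variation, and our constant $\lambda$ is not explicit.

The probabilistic step in (1) is the splitting argument for monotone Markov chains of Dubins and Freedman \cite{DF} and Bhattacharya and Lee \cite{BL}. The closest work on SPDEs is that of Butkovsky and Scheutzow \cite{BS}. They proved exponential ergodicity from a condition of this type, verified it for reaction-diffusion equations on the torus with one Brownian motion, and suggested porous medium equations as a further application. For \eqref{PM} we use the order of the potentials $(-\Delta)^{-1}X$, as Flandoli, Gess and Scheutzow \cite{FGS} did in their proof of weak synchronization. What has to be shown here is that a localized, sign-changing noise can make all solutions positive up to the boundary at the same time, although the diffusion degenerates. Symmetry can make this impossible. This is the source of (4), and the reason why (3) needs another method.

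Section 2 contains a general criterion in terms of $\supp\mu$. It is applied to \eqref{PM} in Section 3 and to \eqref{PL} in Section 4, which proves (1) and (2). Assertions (3) and (4) are proved in Sections 5 and 6.

\section{A general result}

Points of $D$ are denoted by $\xi$, and $\|\cdot\|_q$ is the $L^q$-norm. Positive constants $c,C$ may change from line to line. Put
$$a=\frac1{r-1},\qquad \rho(\xi)=\operatorname{dist}(\xi,\pp D),\qquad \phi(z)=|z|^{r-1}z\quad(z\in\R^n).$$
We often use the elementary inequality
\begin{equation}\label{EL}
(\phi(z)-\phi(\tilde z))\cdot(z-\tilde z)\ge c(|z|+|\tilde z|)^{r-1}|z-\tilde z|^2\ge c|z-\tilde z|^{r+1}.
\end{equation}
Let $\V\subset\HH\subset\V^*$ be a Gelfand triple of separable reflexive spaces, with pairing $\la\cdot,\cdot\ra$. Let $\B$ be a separable Banach space continuously embedded in $\V$, let $W$ be a centered Wiener process in $\B$, and let $E\subset\B$ be the support of the law of $W_1$. We study
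\begin{equation}\label{SPDE}\dd X_t=b(X_t)\,\dd t+\sigma\,\dd W_t\end{equation}
under four assumptions. The first is the following.
\begin{enumerate}
\item[\bf(A1)] (Structure) $\HH$ is continuously embedded in $L^1(D)$, and $|x|\in\HH$ for $x\in\HH$. For some $\R^n$-valued differential operator $\LL$ with constant coefficients and some $\vartheta\in(0,1)$,
$$\|v\|_\V=\|\LL v\|_{r+1},\quad \la b(u),v\ra=-\int_D\phi(\LL u)\cdot\LL v,\quad |v|_\HH\le C\|v\|_1^\vartheta\|v\|_\V^{1-\vartheta}$$
for $u,v\in\V$. For $g\in\B$, $\LL g$ is continuous and $|g|\le C\|g\|_\B\,\rho$.
\end{enumerate}

By \eqref{EL} and the theory of monotone operators (see \cite[Chapter 4]{LR}), for $x\in\HH$ and $w\in L^{r+1}([0,T];\V)$ the equation
$$\pp_tv=b(v+w),\qquad v_0=x,$$
has a unique solution $v^{x,w}\in C([0,T];\HH)\cap L^{r+1}([0,T];\V)$. Set $S_t(x,w)=v_t^{x,w}+w_t$, so that $X_t^x=S_t(x,\sigma W)$. Two solutions $u=v+w$ and $\tilde u=\tilde v+\tilde w$ satisfy
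\begin{equation}\label{DIF}
\frac{\dd}{\dd t}|v-\tilde v|_\HH^2\le-c\|u-\tilde u\|_\V^{r+1}+C(\|u\|_\V^r+\|\tilde u\|_\V^r)\|w-\tilde w\|_\V .
\end{equation}
Consequently,
\begin{align}
|v_t^{x,w}|_\HH^2+\int_0^t\|S_s(x,w)\|_\V^{r+1}\dd s&\le C|x|_\HH^2+C\int_0^t\|w_s\|_\V^{r+1}\dd s,\label{EN}\\
|v_t^{x,w}-v_t^{y,w}|_\HH&\le\min\{|x-y|_\HH,\,Ct^{-a}\},\label{CON}
\end{align}
and $(x,w)\mapsto v^{x,w}$ is continuous between the above spaces. By \eqref{CON}, the laws $P_t(x,\cdot)$ converge in every $\W_q$ to the unique invariant probability measure $\mu$. Since $b$ is odd and homogeneous,
\begin{equation}\label{SC}
S_t\big(sx,\,s\,w_{|s|^{r-1}\cdot}\big)=s\,S_{|s|^{r-1}t}(x,w),\qquad s\in\R\setminus\{0\}.
\end{equation}
To prove \eqref{EXP} it suffices to find $\lambda>0$ such that
\begin{equation}\label{RED}\E\,\dm_t\le C\e^{-2\lambda t}\quad\text{for }\sigma=1\text{ and }t\ge2.\end{equation}
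Indeed, as $\dm_t\le Ct^{-a}$, this gives \eqref{EXP} for $\sigma=1$. The general case follows from \eqref{SC} with $s=\sigma^{2/(r+1)}$ and Brownian scaling.

Let $\CC_T(E)=\{w\in C([0,T];E):w_0=0\}$ with the uniform norm, and $\CC_T=\CC_T(\B)$. The other assumptions are as follows.
\begin{enumerate}
\item[\bf(A2)] (Comparison) If $x\le y$ and $w\in\CC_T$, then $v^{x,w}\le v^{y,w}$. Moreover, there is a continuous map $F:\B\to C(\bar D)$, with $F(sg)=s^rF(g)$ for $s>0$, having the following property. Let $v=v^{x,w}$ and $\theta_t=\psi_t-m_t$, where $\psi\in C^1([t_0,T];\B)$ and $m\in C^1([t_0,T];[0,\infty))$. If $\theta_{t_0}\le v_{t_0}$, and $\pp_t\theta\le F(\psi+w)$ a.e.\ on $\{\theta>v\}$, then $\theta\le v$ on $[t_0,T]$.
\item[\bf(A3)] (Barrier) For every open ball $B\subset D$ there is $\psi\in\B$ with $\psi\ge\rho$ and $\inf_{D\setminus B}F(\psi)>0$.
\item[\bf(A4)] (Smoothing) For $f\in\HH$ and $0<t_0<T$, the function $v^{f,0}_{t_0}$ is continuous on $D$, and $\sup_{t\in[t_0,T]}\|v_t^{x,w}-v_t^{f,0}\|_\infty\to0$ as $(x,w)\to(f,0)$ in $\HH\times\CC_T$.
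\end{enumerate}

Let $\RR_0(E)=\{S_T(0,w):T>0,\ w\in\CC_T(E)\}$, let $\RR(E)$ be its closure in $\HH$, and define
$$\GG=\{g\in\B:\ \RR(\R g)\text{ contains some }f\ge0\text{ with }f\ne0\}.$$
To decide whether $g\in\GG$, we linearize $b$ at $g$. Consider the non-negative symmetric form
$$\EE_g(u,v)=\int_{\{\LL g\ne0\}}\phi'(\LL g)\LL u\cdot\LL v,\qquad u,v\in\V.$$
On the open set $\{\LL g\ne0\}$ the matrix $\phi'(\LL g)$ is continuous and positive definite. Since convergence in $\HH$ implies convergence of distributions, $\EE_g$ is closable in $\HH$, and its closure is given by the same integral. Let $L_g\ge0$ be the self-adjoint operator associated with the closure.

\begin{thm}\label{GEN} Assume {\bf(A1)}--{\bf(A4)}.
\begin{enumerate}
\item[$(1)$] $\supp\mu=\RR(E)\supset E$. If $\supp\mu$ contains a non-zero, non-negative function, then \eqref{EXP} holds. In particular, it holds if $E\cap\GG\ne\emptyset$.
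\item[$(2)$] $\GG$ is open in $\B$ and contains all non-negative $g\ne0$.
\item[$(3)$] If the orthogonal projection of $g\in\B$ onto some eigenspace of $L_g$ is non-zero and does not change sign, then $g\in\GG$.
\end{enumerate}
\end{thm}

\begin{proof} Write $\RR=\RR(E)$. The proof has five steps.

\medskip\emph{Step 1. Reachable states.} By \eqref{SC}, $s\RR\subset\RR$ for all $s\in\R$. Next,
\begin{equation}\label{INV}
v_T^{x,w}+g\in\RR\quad\text{for all }x\in\RR,\ w\in L^{r+1}([0,T];E),\ g\in E.
\end{equation}
For $x\in\RR_0(E)$ and $w\in\CC_T(E)$ with $w_T=g$, this follows by concatenating paths. Such pairs $(x,w)$ are dense, so \eqref{INV} follows by continuity. Letting $T\to0$ we get $\RR+E\subset\RR$, and in particular $E\subset\RR$.

Call an open set $\OO\subset\CC_T$ \emph{admissible} if it meets $\CC_T(E)$. The law of $\sigma W|_{[0,T]}$ has support $\CC_T(E)$, so it charges every admissible set. Concatenating the paths of two admissible sets gives an admissible set. We claim that for $f\in\RR$ and $\vv>0$ there are $T$ and an admissible $\OO\subset\CC_T$ with
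\begin{equation}\label{STEER}|S_T(x,w)-f|_\HH<\vv\qquad\text{for all }x\in\HH,\ w\in\OO.\end{equation}
Indeed, take $\bar w\in\CC_T(E)$ with $|S_T(0,\bar w)-f|_\HH<\vv/3$. By letting $\bar w$ rest at $0$ initially, we can make $T$ so large that $CT^{-a}<\vv/3$ in \eqref{CON}. Then a small neighborhood of $\bar w$ will do.

As $X_t^0\in\RR$ a.s., we have $\mu(\RR)=1$. Conversely, \eqref{STEER} and the invariance of $\mu$ give $\RR\subset\supp\mu$.

\medskip\emph{Step 2. Positivity up to the boundary.} Let $f\in\HH$, $f\ge0$, $f\ne0$. We find $T,\vv,c>0$ such that
\begin{equation}\label{POS}S_T(x,w)\ge c\rho\qquad\text{whenever }|x-f|_\HH<\vv,\ \|w\|_{\CC_T}<\vv.\end{equation}
Let $f_t=S_t(f,0)\ge0$, and fix $t_0>0$ with $f_{t_0}\ne0$. By {\bf(A4)} there are a ball $B$ and $c_0>0$ such that $t_0^af_{t_0}\ge2c_0$ on $B$. For $s\ge1$, \eqref{SC} and {\bf(A2)} give $sf_{s^{r-1}t}=S_t(sf,0)\ge f_t$. Thus $t^af_t$ is non-decreasing in $t$, as in \cite{BC}, and
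$$t^af_t\ge2c_0\quad\text{on }B,\qquad t\ge t_0.$$
A small multiple $\psi$ of the function in {\bf(A3)} satisfies $c_1\rho\le\psi\le c_0$ on $D$ and $F(\psi)\ge3\gamma$ on $D\setminus B$, for some $c_1,\gamma>0$. Put
$$n_t=2c_0-\gamma\log\frac t{t_0},\qquad T=t_0\e^{2c_0/\gamma},\qquad\theta_t=t^{-a}(\psi-n_t),$$
so that $n\ge0$ on $[t_0,T]$ and $n_T=0$. Note that $ar=a+1$. By {\bf(A4)}, the continuity of $F$ and {\bf(A1)}, we can choose $\vv$ such that, for $(x,w)$ as in \eqref{POS}, $v=v^{x,w}$ and $t\in[t_0,T]$,
$$t^a|v_t-f_t|\le\min\{c_0,\gamma/a\},\qquad F(t^{-a}\psi+w_t)\ge2\gamma t^{-a-1}\ \text{ on }D\setminus B,$$
and $|w_T|\le\frac12T^{-a}\psi$. Then $t_0^a\theta_{t_0}\le-c_0\le t_0^av_{t_0}$, and $t^a\theta_t\le c_0\le t^av_t$ on $B$. So at a point where $\theta>v$ we are outside $B$, and $\psi-n_t>t^av_t\ge-\gamma/a$. At such a point
$$\pp_t\theta=t^{-a-1}\{\gamma-a(\psi-n_t)\}\le2\gamma t^{-a-1}\le F(t^{-a}\psi+w_t).$$
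By {\bf(A2)}, $v_T\ge\theta_T=T^{-a}\psi$. Hence $S_T(x,w)\ge\frac12T^{-a}\psi$, which is \eqref{POS}.

\medskip\emph{Step 3. Proof of $(1)$ and $(2)$.} Suppose that $\RR$ contains such an $f$. By \eqref{STEER} and \eqref{POS} there are a (new) time $T$ and an admissible $\OO\subset\CC_T$ with
\begin{equation}\label{SPLIT}S_T(x,w)\ge c\rho\qquad\text{for all }x\in\HH,\ w\in\OO.\end{equation}
If $E=\R g$, then $\OO$ contains a path $(\alpha_tg)_{t\le T}$ with $\alpha$ real. It also contains $(\alpha_t\tilde g)_{t\le T}$ for $\tilde g$ near $g$, so $\tilde g\in\GG$. Together with $g\in\RR(\R g)$, this proves (2).

Now let $\sigma=1$ and $\pi_0=\PP(W|_{[0,T]}\in\OO)>0$. By \eqref{SPLIT} and the symmetry $(x,W)\mapsto(-x,-W)$, both $\{X_T^x\ge0\}$ and $\{X_T^x\le0\}$ have probability at least $\pi_0$, for every $x$. So a bounded increasing measurable $G:\HH\to\R$ satisfies
$$\pi_0G(0)+(1-\pi_0)\inf G\le P_TG\le\pi_0G(0)+(1-\pi_0)\sup G .$$
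Thus $\osc P_TG\le(1-\pi_0)\osc G$, and $P_TG$ is again increasing. Let $\ell(x)=\int_Dx$. The function $P_1\ell$ is increasing, and bounded by \eqref{CON}. Therefore $\osc P_t\ell\le C\e^{-\lambda_0t}$ for $t\ge1$ and some $\lambda_0>0$.

Let $(x_i)$ be dense in $\HH$ and $\bar x_n=\max_{i\le n}|x_i|\in\HH$. By {\bf(A2)},
$$\max_{i,j\le n}\|X_t^{x_i}-X_t^{x_j}\|_1\le\ell(X_t^{\bar x_n})-\ell(X_t^{-\bar x_n}).$$
Taking expectations and letting $n\to\infty$, we see that $N_t:=\sup_{x,y}\|X_t^x-X_t^y\|_1$ satisfies $\E N_t\le C\e^{-\lambda_0t}$ for $t\ge1$. For $Z=X^x-X^y$ and $t\ge1$, \eqref{DIF} and \eqref{CON} give $\int_t^{t+1}\|Z_s\|_\V^{r+1}\dd s\le C$. By {\bf(A1)} and H\"older's inequality,
$$|Z_{t+1}|_\HH\le\int_t^{t+1}|Z_s|_\HH\,\dd s\le C\Big(\int_t^{t+1}N_s\,\dd s\Big)^{\vartheta}.$$
Now \eqref{RED} follows from Jensen's inequality, and (1) is proved.

\medskip\emph{Step 4. Oscillating controls.} We use fast oscillations to generate new drifts, a device from geometric control theory (cf.\ \cite{AS}). Fix $g\in E$ and $x\in\RR$. For $\vv\in(0,1)$ let
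$$b_\vv(v)=\frac{b(g+\vv v)-b(g-\vv v)}{2\vv}=\frac{\vv^{r-1}}2\big\{b(v+g/\vv)+b(v-g/\vv)\big\}.$$
By \eqref{EL} and $\max_\pm|\LL g\pm\vv\LL u|\ge|\LL g|$,
\begin{equation}\label{MON}
\la b_\vv(u)-b_\vv(v),u-v\ra\le-c\,\EE_g(u-v,u-v)-c\,\vv^{r-1}\|u-v\|_\V^{r+1},
\end{equation}
with $c$ independent of $\vv$. Let $y^\vv$ solve $\pp_ty^\vv=b_\vv(y^\vv)$, $y_0^\vv=x$. We claim that $y_t^\vv\in\RR$ for all $t$.

Put $y_t=y^\vv_{\vv^{1-r}t}$, $s_n(t)=\sgn\sin(nt)$ and $z^n=v^{x,s_ng/\vv}-y$. Then
$$b(y+s_ng/\vv)=\pp_ty+s_nk,\qquad k:=\tfrac12\{b(y+g/\vv)-b(y-g/\vv)\}.$$
Monotonicity gives $|z_T^n|_\HH^2\le2\int_0^Ts_n\la k,z^n\ra\,\dd t$ for any $T>0$. By \eqref{EN}, $z^n$ is bounded in $C([0,T];\HH)\cap L^{r+1}([0,T];\V)$, and $\pp_tz^n$ is bounded in $L^{(r+1)/r}([0,T];\V^*)$. The latter space contains $k$, and $C^1([0,T];\V)$ is dense in it. For $\tilde k\in C^1([0,T];\V)$, the functions $\la\tilde k,z^n\ra$ are bounded in $W^{1,1}(0,T)$, so that $\int_0^Ts_n\la\tilde k,z^n\ra\,\dd t=O(1/n)$ by integration by parts. Hence $z_T^n\to0$, and the claim follows from \eqref{INV}.

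\medskip\emph{Step 5. Proof of $(3)$.} We show that $y_T^\vv\to\e^{-TL_g}x$ as $\vv\to0$. Let $\kappa=\min\{1,r-1\}$. Since $\phi'$ is homogeneous of degree $r-1$ and smooth away from $0$, we have $|\phi'(z+s\tilde z)-\phi'(z)|\le C|s|^\kappa(|z|+|\tilde z|)^{r-1}$ for $|s|\le1$. Therefore
\begin{equation}\label{TAY}|\la b_\vv(v),z\ra+\EE_g(v,z)|\le C\vv^\kappa(\|g\|_\V+\|v\|_\V)^r\|z\|_\V,\qquad v,z\in\V.\end{equation}
Let $\delta>0$. For $\tilde x$ in the domain of $L_g^2$, the path $\e^{-tL_g}\tilde x$ is $C^1$ in the form domain, where $\V$ is dense. Taking $\tilde x$ close to $x$ and approximating this path, we find $\zeta\in C^1([0,T];\V)$ such that, for $t\le T$ and $z\in\V$,
$$|\zeta_t-\e^{-tL_g}x|_\HH\le\delta,\qquad|\la\pp_t\zeta_t,z\ra+\EE_g(\zeta_t,z)|\le\delta\big(|z|_\HH^2+\EE_g(z,z)\big)^{1/2}.$$
For $z=y^\vv-\zeta$, \eqref{MON}, \eqref{TAY} and Young's inequality yield
\begin{align*}
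\frac12\frac\dd{\dd t}|z|_\HH^2&\le-c\,\EE_g(z,z)-c\,\vv^{r-1}\|z\|_\V^{r+1}+C_\zeta\vv^\kappa\|z\|_\V+\delta\big(|z|_\HH^2+\EE_g(z,z)\big)^{1/2}\\
&\le|z|_\HH^2+C\delta^2+C_\zeta'\,\vv^{\{\kappa(r+1)-(r-1)\}/r}.
\end{align*}
The last exponent is positive. Apply Gronwall's lemma, and let $\vv\to0$ and then $\delta\to0$. This proves the convergence, so $\e^{-tL_g}\RR\subset\RR$ for all $t\ge0$.

Starting from $0$, we may alternately add a multiple of $g$ and apply the semigroup without leaving $\RR$. Thus $\RR$ contains all finite sums $\sum_ic_i\e^{-t_iL_g}g$ with $c_i\in\R$ and $t_i\ge0$. By the Stone--Weierstrass theorem, the functions $s\mapsto\e^{-ts}$, $t\ge0$, span a dense subspace of $L^2(\nu)$ for every finite measure $\nu$ on $[0,\infty)$. Taking for $\nu$ the spectral measure of $g$, we conclude that $\RR$ contains $\pm1_{\{s\}}(L_g)g$ for every $s\ge0$. With $E=\R g$, this is (3).
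\end{proof}

\section{Stochastic porous medium equation}

We apply Theorem \ref{GEN} to the potential $u=(-\Delta)^{-1}X$, where $\Delta$ is the Dirichlet Laplacian. The map $(-\Delta)^{-1}$ is an isometry from $H^{-1}$ onto $H_0^1$. It turns \eqref{PM} into \eqref{SPDE} with
$$\HH=H_0^1(D),\quad \V=W^{2,r+1}(D)\cap H_0^1(D),\quad\LL=\Delta,\quad\B=(-\Delta)^{-1}C(\bar D),$$
where $\|g\|_\B=\|\Delta g\|_\infty$. The set called $\GG$ in Theorem \ref{MAIN} is the image under $-\Delta$ of the set $\GG\subset\B$ of Section 2. It contains all non-negative $k\ne0$, since their potentials are non-negative. As $\Delta\V=L^{r+1}(D)$, the equation for $v=v^{x,w}$ reads
\begin{equation}\label{DUAL}\pp_tv=F(v+w):=\phi(\Delta v+\Delta w)\quad\text{in }L^{(r+1)/r}((0,T)\times D).\end{equation}
That this equation preserves order is known \cite{FGS}. We need the following local version.

\begin{lem}\label{MP} Let $O\subset D$ be a Lipschitz domain. Let $\zeta\in C([t_0,T];H^1(O))$ satisfy $\zeta_t^+\in H_0^1(O)$, with $\Delta\zeta\in L^{r+1}$ and $\pp_t\zeta\in L^{(r+1)/r}$ on $(t_0,T)\times O$. If $\zeta_{t_0}\le0$, and $\pp_t\zeta\le0$ a.e.\ on $\{\zeta>0,\ \Delta\zeta<0\}$, then $\zeta\le0$.
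\end{lem}

\begin{proof} Let $R_t$ minimize $\|\nabla R\|_2$ over $\{R\in H_0^1(O):R\ge\zeta_t\}$. Since $R_t^+$ is a competitor, $R_t\ge0$. Thus $R_t-\zeta_t^+$ is the projection of $-\zeta_t^+$ onto the positive cone of $H_0^1(O)$, and $t\mapsto R_t$ is continuous in $H_0^1(O)$.

When $\Delta\zeta_t\in L^2$, the Lewy--Stampacchia inequality for the obstacle problem \cite[Chapter 5]{R} states that $\nu_t:=-\Delta R_t$ satisfies $0\le\nu_t\le(-\Delta\zeta_t)^+$; also $\nu_t(R_t-\zeta_t)=0$ a.e. Moreover $\nu_t=0$ a.e.\ on $\{R_t=0\}$, because $R_t\in H^2_{\rm loc}$. So $\zeta>0$ and $\Delta\zeta<0$ a.e.\ on $\{\nu>0\}$, whence $\nu\,\pp_t\zeta\le0$. For $h>0$ and a.e.\ $t>t_0+h$,
$$\tfrac12\|\nabla R_t\|_2^2-\tfrac12\|\nabla R_{t-h}\|_2^2\le\int_O\nu_t(R_t-R_{t-h})\le\int_O\nu_t(\zeta_t-\zeta_{t-h}).$$
Divide by $h$, integrate over $t\in(t_0+h,t_1)$ and let $h\to0$. As $R_{t_0}=0$ and $\nu\in L^{r+1}$, we get $\frac12\|\nabla R_{t_1}\|_2^2\le\int_{t_0}^{t_1}\!\int_O\nu\,\pp_t\zeta\le0$. Hence $\zeta_{t_1}\le R_{t_1}=0$ for every $t_1\in(t_0,T]$.
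\end{proof}

We can now check the assumptions. {\bf(A1)} follows from the Gagliardo--Nirenberg inequality and the embedding $\B\subset C^1(\bar D)$. For {\bf(A2)}, apply Lemma \ref{MP} to $v^{x,w}-v^{y,w}$ and to $\theta-v$, using that $\phi$ is increasing. For {\bf(A3)}, take $0\le k\in C_c(B)$ with $k\ne0$, and let $\psi=(-\Delta)^{-1}(Nk-1)$. Then $F(\psi)=1$ outside $B$, and Hopf's lemma gives $\psi\ge\rho$ for large $N$.

For {\bf(A4)}, let $\Psi=(-\Delta)^{-1}1$ and $\zeta=v^{x,w}-v^{x,0}-\|w\|_{\CC_T}\Psi$. Where $\Delta\zeta<0$ we have $\Delta(v^{x,w}+w)<\Delta v^{x,0}$, and so $\pp_t\zeta\le0$. Lemma \ref{MP} and symmetry give
$$|v^{x,w}-v^{x,0}|\le\|w\|_{\CC_T}\Psi .$$
Next, solutions of the deterministic porous medium equation obey the universal bound $\|\Delta v_t^{x,0}\|_\infty\le Ct^{-a}$, with $C$ independent of $x$. See \cite[Chapter 5]{V} for bounded data; the bound extends to all $x\in\HH$ by \eqref{CON}. Hence $\{v_t^{x,0}:x\in\HH,\ t\ge t_0\}$ is bounded in $C^1(\bar D)$. By \eqref{CON} and interpolation, $v^{x,0}\to v^{f,0}$ uniformly on $[t_0,T]\times D$ as $x\to f$. So {\bf(A4)} holds, and Theorem \ref{MAIN}(1) is proved for \eqref{PM}.

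\begin{prp}\label{PPM} Let $B=B(\xi_0,R)$ with $\bar B\subset D$, and let $h=(R^2-|\xi-\xi_0|^2)^+$. Let $k_0\in C(\bar D)$ vanish in a neighborhood of $\bar B$, and put $k_s=k_0+sh^{1/(r-1)}$. Then $g_s:=(-\Delta)^{-1}k_s\in\GG$ for all but countably many $s>0$.
\end{prp}

\begin{proof} We have
$$\EE_{g_s}(u,v)=r\int_{\{k_0\ne0\}}|k_0|^{r-1}\Delta u\,\Delta v+rs^{r-1}\int_Bh\,\Delta u\,\Delta v,$$
and the domain of the closure does not depend on $s>0$. This domain contains $h$. To see it, let $\chi$ be smooth with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$, and let $Q=R^2-|\xi-\xi_0|^2$. For large $n$ the functions $Q\chi(nQ)$ lie in $C_c^\infty(D)$ and coincide with $h$ on $\{k_s\ne0\}$, and they converge to $h$ in $H_0^1$. Since $\Delta h=-2d$ in $B$,
$$\EE_{g_s}(h,v)=\lambda_s\int_D\nabla h\cdot\nabla v\quad(v\in\V),\qquad\lambda_s:=2drs^{r-1}.$$
So $L_{g_s}h=\lambda_sh$. We show that this eigenvalue is simple unless $\lambda_s$ is an eigenvalue of $L_{g_1}$, which excludes only countably many $s$.

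Let $L_{g_s}y=\lambda_sy$. Testing with $v\in\V$ and using $\Delta\V=L^{r+1}(D)$, we find that $\lambda_sy=-r|k_s|^{r-1}\Delta y$ on $\{k_s\ne0\}$ and that $y=0$ a.e.\ on $\{k_s=0\}$. Thus $y|_B\in H_0^1(B)$ and $-\Delta y=2d\,y/h$ in $B$. For $\eta\in C_c^\infty(B)$, integration by parts gives
$$\int_B\Big(|\nabla\eta|^2-\frac{2d}h\,\eta^2\Big)=\int_Bh^2\,|\nabla(\eta/h)|^2.$$
By Hardy's inequality the left side is continuous on $H_0^1(B)$, and it vanishes at $y|_B$. By Fatou's lemma, $y=c_*h$ in $B$ for a constant $c_*$. The function $y_0=y-c_*h$ vanishes in $B$, so
$$\EE_{g_1}(y_0,\cdot)=\EE_{g_s}(y_0,\cdot)=\lambda_s\la y_0,\cdot\ra .$$
By the choice of $s$, this forces $y_0=0$.

Finally, $\la g_s,h\ra=\int_Dk_sh>0$. So the projection of $g_s$ onto the eigenspace $\R h$ is a positive multiple of $h$, and Theorem \ref{GEN}(3) applies.
\end{proof}

This proves Theorem \ref{MAIN}(2) for \eqref{PM}. Indeed, for $k_0\in C_c(U)$ we choose $\bar B\subset U\setminus\supp k_0$ and let $s\to0$. A function $k\in C(\bar D)$ without zeros in $D$ has a constant sign, so its potential lies in $\GG$. If $k$ has a zero in $D$, it is the uniform limit of $k_0=\sgn(k)(|k|-\vv)^+$ as $\vv\to0$, and Proposition \ref{PPM} applies to $k_0$.

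\section{Stochastic $p$-Laplace equation}

Equation \eqref{PL} is \eqref{SPDE} with
$$\HH=L^2(D),\quad\V=W_0^{1,p}(D),\quad\LL=\nabla,\quad\B=\K .$$
Again {\bf(A1)} follows from the Gagliardo--Nirenberg inequality. Let $F(u)=\operatorname{div}\phi(\nabla u)$. Since $\phi\in C^1$, $F$ is continuous from $C^2(\bar D)$ to $C(\bar D)$.

Let $v=v^{x,w}$, let $O\subset D$ be a Lipschitz domain, and let $\theta\in C^1([t_0,T];C^2(\bar O))$. Suppose that $\theta\le v$ on $\pp O$ in the trace sense, and that $\pp_t\theta\le F(\theta+w)$ a.e.\ on $\{\theta>v\}$. Testing with $(\theta-v)^+$ gives
\begin{equation}\label{CPL}
\frac12\frac\dd{\dd t}\int_O|(\theta-v)^+|^2\le-\int_O\{\phi(\nabla\theta+\nabla w)-\phi(\nabla v+\nabla w)\}\cdot\nabla(\theta-v)^+\le0.
\end{equation}
The same computation compares two solutions, so {\bf(A2)} holds.

By \cite[Lemma 1.1]{FI}, for any ball $B\subset D$ there is $\eta\in C^2(\bar D)$ with $\eta>0$ in $D$, $\eta=0$ on $\pp D$, and $\nabla\eta\ne0$ on $\bar D\setminus B$. For $\psi=\e^{N\eta}-1$ we have
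$$F(\psi)=N^r\e^{rN\eta}\{F(\eta)+rN|\nabla\eta|^p\},$$
so {\bf(A3)} holds with $N$ large.

To verify {\bf(A4)}, let $\|w\|_{\CC_T}\le1$ and $\Psi=\e^{\xi_1}-N$, with $N$ so large that $\Psi\le-1$ on $D$. Since $\inf_DF(\Psi)>0$, the function $\theta=Kt^{-a}\Psi$ satisfies
$$\pp_t\theta=aKt^{-a-1}|\Psi|\le K^rt^{-a-1}F(\Psi+t^aw/K)=F(\theta+w),\qquad 0<t\le T,$$
for a large constant $K$ independent of $w$. If $x$ is bounded, then so is $v^{x,w}$, by comparison with $\pm(\|x\|_\infty+Ct)$. Thus $\theta\le v^{x,w}$ for small $t$, and then for all $t\le T$ by \eqref{CPL}. By symmetry and \eqref{CON}, $\|v_t^{x,w}\|_\infty\le Ct^{-a}$ for all $x\in\HH$.

Now $\pp_tv=\operatorname{div}A(t,\xi,\nabla v)$, where $A(t,\xi,z)=\phi(z+\nabla w_t(\xi))$ satisfies
$$A\cdot z\ge c|z|^p-C,\qquad|A|\le C|z|^{p-1}+C.$$
Bounded weak solutions of such equations with zero lateral data are H\"older continuous on $[t_0,T]\times\bar D$. The exponent and the norm depend only on $p,c,C,D,t_0,T$ and the bound of $|v|$ on $[t_0/2,T]\times D$; see \cite[Chapter III, Theorems 1.1 and 1.2]{D}. So {\bf(A4)} follows from the Arzel\`a--Ascoli theorem and the continuity of $(x,w)\mapsto v^{x,w}$. This proves Theorem \ref{MAIN}(1) for \eqref{PL}.

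\begin{prp}\label{PPL} Let $g\in C_c^2(D)$ with $\int_Dg\ne0$. If $\{\nabla g\ne0\}$ is connected and has full Lebesgue measure in $\supp g$, then $g\in\GG$.
\end{prp}

\begin{proof} Let $K=\supp g$. The kernel of $L_g$ is closed in $L^2(D)$ and contains every function in $C_c^\infty(D)$ which is constant near $K$. So it contains $L^2(D\setminus K)$ and $1_K$. Conversely, an element of the kernel has zero gradient on $\{\nabla g\ne0\}$, and hence is a.e.\ constant on $K$. Therefore the kernel is $\R1_K\oplus L^2(D\setminus K)$, and the projection of $g$ onto it is $|K|^{-1}(\int_Dg)1_K$. Apply Theorem \ref{GEN}(3).
\end{proof}

We deduce Theorem \ref{MAIN}(2) for \eqref{PL}. Given $g_0\in C_c^\infty(U)$, choose a connected finite union of open balls $O$ with $\supp g_0\subset O$ and $\bar O\subset U$. Let $\mathscr F$ be the closure of $C_c^\infty(O)$ in the Fr\'echet space $C^\infty(\R^d)$. For compact $K\subset O$, the set of $g\in\mathscr F$ having no degenerate critical point in $K$ is open. It is also dense: if $\chi\in C_c^\infty(O)$ equals $1$ near $K$, then by Sard's theorem $g-(z\cdot\xi)\chi$ belongs to it for a.e.\ $z\in\R^d$. By Baire's theorem, $g_0$ is a limit of functions $g\in\mathscr F$ with $\int_Dg\ne0$ whose critical points in $O$ are isolated. For these, $\supp g=\bar O$, and $\{\nabla g\ne0\}$ is $O$ minus a discrete, relatively closed set. It is connected since $d\ge2$, and Proposition \ref{PPL} applies.

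\section{Arbitrary noise in dimension one}

In this section we prove Theorem \ref{MAIN}(3). Let $D=(0,l)$, $\sigma=1$ and $E\ne\{0\}$. If the noise is odd about $l/2$, then so is every element of $\supp\mu$, and Theorem \ref{GEN}(1) does not apply. We show instead that, near each point, the reciprocal of the diffusivity becomes integrable from time to time. This is enough for a strict contraction.

We first put both equations in one form on $\T=\R/2l\mathbb Z$. For \eqref{PL}, extend the solution to an odd function on $\T$. For \eqref{PM}, extend the potential to an odd function and differentiate it once; here we take for $\B$ the space of potentials of $C^1$ functions vanishing on $\pp D$, and for $E$ the support in this space. Step 1 in the proof of Theorem \ref{GEN} is not affected by this choice. In both cases $\HH$ becomes a closed subspace of the mean zero functions in $L^2(\T)$, and $\V=\HH\cap W^{1,r+1}(\T)$. Writing $\pp$ for the spatial derivative, $v=v^{x,w}$ solves
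\begin{equation}\label{CIRC}\pp_tv=\pp\phi(z)\ \text{ on }\T,\qquad z=z^{x,w}:=\pp v+\omega,\quad\omega:=\pp w .\end{equation}
After multiplying the norm of $\B$ by a constant, we have $\|\pp g\|_\infty+\|\pp^2g\|_\infty\le\|g\|_\B$. We write $\RR_0=\RR_0(E)$ and $\RR=\RR(E)$.

Let $\Phi(z)=|z|^{(r-1)/2}z$. If $\sup_t\|w_t\|_\B\le N$, then for $s<t$,
\begin{equation}\label{REG}
\|\pp v_t\|_2^2+c\int_s^t\|\pp\Phi(z)\|_2^2\le\|\pp v_s\|_2^2+CN^2\int_s^t\!\int_\T|z|^{r-1}.
\end{equation}
Indeed, let $\delta_h$ be the spatial difference quotient, and write $\delta_h\phi(z)=A_h\delta_hz$, where $A_h$ is comparable to $(|z|+|z(\cdot+h)|)^{r-1}$. Then
$$\frac\dd{\dd t}\|\delta_hv\|_2^2=-2\int_\T A_h\,\delta_hz\,(\delta_hz-\delta_h\omega)\le-c\|\delta_h\Phi(z)\|_2^2+N^2\int_\T A_h,$$
and we let $h\to0$. By \eqref{EN} and \eqref{CON}, $\int_{s/2}^T\|z\|_{r+1}^{r+1}$ is bounded uniformly in $x$, for $0<s<T$. Applying \eqref{REG} from a suitable time in $(s/2,s)$, we get
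\begin{equation}\label{UB}
\sup_{t\in[s,T]}\|v_t\|_{H^1}+\int_s^T\big(\|\Phi(z_t)\|_{H^1}^2+\|z_t\|_\infty^{r+1}\big)\dd t\le C(s,T,N),\qquad x\in\HH .
\end{equation}
In particular, $z_t$ is continuous for a.e.\ $t$, and $\pp_tv=\pp\phi(z)\in L^1([s,T];L^2)$. Suppose that $(x_n,w_n)\to(x,w)$ in $\HH\times L^{r+1}([0,T];\V)$, with $w_n$ uniformly bounded in $\B$. From \eqref{UB} and $\|\cdot\|_\infty^2\le C\|\cdot\|_2\|\cdot\|_{H^1}$ we obtain
\begin{equation}\label{CV}\begin{split}
&v^{x_n,w_n}\to v^{x,w}\ \text{ uniformly on }[s,T]\times\T,\\
&\Phi(z^{x_n,w_n})\to\Phi(z^{x,w})\ \text{ in }L^2([s,T];C(\T)).
\end{split}\end{equation}

The next lemma rests on the known monotonicity of the Rayleigh quotient along homogeneous gradient flows, see e.g.\ \cite{BB}.

\begin{lem}\label{EIG} There is $f\in\RR\cap C^1(\T)$ with $S_t(f,0)=\alpha_tf$ for a positive decreasing function $\alpha$, and with the following property. For every $\xi_0\in\T$ there are $c,\delta>0$ such that $|\pp f(\xi)|\ge c|\xi-\xi_0|^{1/r}$ for $|\xi-\xi_0|\le\delta$.
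\end{lem}

\begin{proof} The closed cone $\RR$ contains $E\ne\{0\}$, and $\V\subset\HH$ is compact. So $\|x\|_\V/|x|_\HH$ attains its minimum over $(\RR\cap\V)\setminus\{0\}$ at some $f_0$. The curve $f_t=S_t(f_0,0)\in\RR$ is the gradient flow of the convex functional $J=\|\cdot\|_\V^{r+1}/(r+1)$. By \cite[Th\'eor\`eme 3.6]{B}, $J(f_t)$ is absolutely continuous with derivative $-|\dot f_t|_\HH^2$. Also $\la\dot f_t,f_t\ra=-\|f_t\|_\V^{r+1}$. Hence, for a.e.\ small $t$,
$$\frac\dd{\dd t}\log\frac{\|f_t\|_\V}{|f_t|_\HH}=-\frac{|\dot f_t|_\HH^2|f_t|_\HH^2-\la\dot f_t,f_t\ra^2}{\|f_t\|_\V^{r+1}|f_t|_\HH^2}\le0.$$
By minimality, equality holds a.e. So for some $t$, $f:=f_t\neq0$ satisfies $b(f)=-\nu f$ with $\nu>0$. Then $S_t(f,0)=\alpha_tf$ with $\alpha_t=(1+(r-1)\nu t)^{-a}$.

The pair $(f,q)$ with $q=\phi(\pp f)$ is a $C^1$ solution of $\pp f=\phi^{-1}(q)$, $\pp q=-\nu f$. Thus $\frac r{r+1}|q|^{(r+1)/r}+\frac\nu2f^2$ is a positive constant. So all zeros of $q$ are simple, which gives the assertion.
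\end{proof}

\begin{lem}\label{LOC} For every $\xi_0\in\T$ there are an open arc $I\ni\xi_0$, constants $K,T>0$ and an admissible $\OO\subset\CC_T$ such that, for all $x\in\RR_0$ and $w\in\OO\cap\CC_T(E)$,
\begin{equation}\label{GOOD}\Big|\Big\{t\in[0,T]:\int_I|z_t^{x,w}|^{1-r}\le K\Big\}\Big|\ge\frac1K .\end{equation}
\end{lem}

\begin{proof} The set $\RR_0$ is invariant under $S_T(\cdot,w)$ for $w\in\CC_T(E)$. In view of \eqref{STEER}, it therefore suffices to treat those $x\in\RR_0$ which lie in a neighborhood of one point of $\RR$. We take $\xi_0$ as the origin of $\T$.

Suppose first that, for some $T$ and $\bar w\in\CC_T(E)$, we have $z_t^{0,\bar w}(0)\ne0$ on a set of times of positive measure. Then there are an open arc $I\ni0$ and $s,c>0$ such that $\inf_I|z_t^{0,\bar w}|\ge2c$ on a subset of $[s,T]$ of positive measure. By \eqref{CV}, for $(x,w)$ near $(0,\bar w)$ we have $\inf_I|z_t^{x,w}|\ge c$ on at least half of this subset. This gives \eqref{GOOD}.

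We may therefore assume that
\begin{equation}\label{NODE}z_t^{x,w}(0)=0\ \text{ for a.e. }t,\qquad\text{for all }x\in\RR_0,\ T>0,\ w\in\CC_T(E).\end{equation}

\emph{Step 1. We show that $\pp g(0)=0$ for all $g\in E$.} By approximation and \eqref{CV}, \eqref{NODE} also holds for $x=0$ and the constant path $w\equiv g$. For this solution, \eqref{EN} and \eqref{REG} give
$$\|z_t-\pp g\|_2^2+\int_0^t\|\Phi(z_s)\|_{H^1}^2\,\dd s\le Ct.$$
So there are $t_n\to0$ such that $z_{t_n}(0)=0$ and $\Phi(z_{t_n})$ is bounded in $H^1$. Then $z_{t_n}\to\pp g$ uniformly, whence $\pp g(0)=0$. Consequently, if $w\in\CC_3(E)$ has norm at most $\vv\le1$, then
\begin{equation}\label{OM}|\omega_t(\xi)|\le\vv|\xi|,\qquad|\pp\omega_t|\le\vv.\end{equation}

Let $f,\alpha$ and $\delta<\min\{1,l\}$ be as in Lemma \ref{EIG}. We will prove that, for $(x,w)\in\RR_0\times\CC_3(E)$ near $(f,0)$,
\begin{equation}\label{HOPF}|z_t(\xi)|\ge c|\xi|^{1/r}\qquad\text{for }|\xi|<\delta/2\text{ and a.e. }t\in[2,3].\end{equation}
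This implies \eqref{GOOD}, because $\tau:=1-1/r<1$. Equation \eqref{CIRC} is invariant under reflection and under change of sign. So it is enough to consider $\xi>0$, assuming that $\pp f\ge c\,\xi^{1/r}$ on $[0,\delta]$.

\medskip\emph{Step 2. A barrier in two variables.} Following an idea of Kruzhkov \cite{K}, we bound $\pp v$ by studying $\Theta_t(\xi,\eta)=v_t(\eta)-v_t(\xi)$ on the triangle $\triangle=\{0<\xi<\eta<\delta\}$. It solves
$$\pp_t\Theta=\mathcal A\Theta:=\pp_\eta\phi\big(\pp_\eta\Theta+\omega(\eta)\big)+\pp_\xi\phi\big(\pp_\xi\Theta-\omega(\xi)\big).$$
Define
$$\gamma=\frac{r-1}{2(r+1)},\qquad H(s)=s+s^{1+\gamma},\qquad\Xi(\xi,\eta)=\kappa H\Big(\int_\xi^\eta s^{1/r}\dd s\Big),$$
where $\kappa>0$ is fixed so small that $\Xi\le\alpha_3\{f(\eta)-f(\xi)\}$ on $\triangle$. Fix a smooth $\chi\ge0$ with $\chi=0$ on $[0,\delta/2]$ and $\chi(\delta)=1$, and let $\Xi^\vv=\Xi-\vv\chi(\eta)$. The function $\tilde\omega=\omega-\vv\chi'$ satisfies \eqref{OM} on $[0,\delta]$ with $C\vv$ in place of $\vv$. Below, $H'\in[1,3]$ and $H''>0$ are evaluated at $\int_\xi^\eta s^{1/r}\dd s$. We have
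\begin{align*}
\pp_\eta\Xi^\vv+\omega(\eta)&=\kappa H'\eta^{1/r}+\tilde\omega(\eta)=\kappa H'\eta^{1/r}\big(1+O(\vv\eta^\tau)\big),\\
\pp_\xi\Xi^\vv-\omega(\xi)&=-\kappa H'\xi^{1/r}-\omega(\xi)=-\kappa H'\xi^{1/r}\big(1+O(\vv\xi^\tau)\big).
\end{align*}
For small $\vv$, the first term of $\mathcal A\Xi^\vv$ is therefore
\begin{align*}
&r(\kappa H')^{r-1}\eta^\tau\big(1+O(\vv\eta^\tau)\big)\Big\{\frac\kappa rH'\eta^{-\tau}+\kappa H''\eta^{2/r}+\pp\tilde\omega(\eta)\Big\}\\
&\qquad\ge(\kappa H')^r+cH''\eta^{1+1/r}-C\vv\eta^\tau,
\end{align*}
and the second term is
$$r(\kappa H')^{r-1}\xi^\tau\big(1+O(\vv\xi^\tau)\big)\Big\{-\frac\kappa rH'\xi^{-\tau}+\kappa H''\xi^{2/r}-\pp\omega(\xi)\Big\}\ge-(\kappa H')^r-C\vv\xi^\tau .$$
The terms $\pm(\kappa H')^r$ cancel. Since the argument of $H''$ is at most $\eta^{1+1/r}$, we have $H''\eta^{1+1/r}\ge\gamma\eta^{\gamma(1+1/r)}=\gamma\eta^{\tau/2}$. So we can fix $\vv\le\kappa/2$ such that
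\begin{equation}\label{SUB}\mathcal A\Xi^\vv\ge c\,\eta^{\tau/2}\quad\text{a.e. on }\triangle.\end{equation}

\emph{Step 3. Proof of \eqref{HOPF}.} By \eqref{UB}, $\Xi^\vv-\Theta_t\le C\eta^{1/2}$ for $t\in[1,3]$. With \eqref{SUB}, this gives a constant $c_2>0$, independent of $(x,w)$, such that
$$\mathcal A\Xi^\vv\ge c_2\{(\Xi^\vv-\Theta_t)^+\}^\tau.$$
Let $m_t=\{c_2(2-t)^+/r\}^r$, so that $\dot m=-c_2m^\tau$, and put $\Omega_t=\Xi^\vv-m_t$. Then $\pp_t\Omega\le\mathcal A\Omega$ a.e.\ on $\{\Omega>\Theta\}$.

By \eqref{CV}, for $(x,w)$ near $(f,0)$ we have $2|v_t-\alpha_tf|\le\min\{\vv,m_1\}$ on $[1,3]$, and hence $\Theta_t\ge\Xi-\min\{\vv,m_1\}$. So $Z=(\Omega-\Theta)^+$ vanishes at $t=1$ and on the side $\eta=\delta$. It also vanishes on the side $\xi=\eta$, where $\Omega\le0=\Theta$. On the remaining side $\xi=0$, the fluxes $\phi(\pp_\xi\Theta-\omega)$ and $\phi(\pp_\xi\Omega-\omega)$ vanish, by \eqref{NODE} and \eqref{OM}. For a.e.\ $t$, each flux is absolutely continuous along the segments in its own direction, as $\phi(z_t)\in H^1$ and $H''$ is integrable. Integrating by parts along these segments and using that $\phi$ is increasing, we get
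$$\frac12\frac\dd{\dd t}\int_\triangle Z^2\le\int_\triangle Z\,(\mathcal A\Omega-\mathcal A\Theta)\le0 .$$
Hence $\Omega\le\Theta$. For $t\in[2,3]$ and $0<\xi<\eta<\delta/2$, this gives $v_t(\eta)-v_t(\xi)\ge\kappa\int_\xi^\eta s^{1/r}\dd s$. Therefore $z_t(\xi)\ge\kappa\xi^{1/r}-\vv\xi\ge\frac\kappa2\xi^{1/r}$, which is \eqref{HOPF}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{MAIN}(3)$] Cover $\T$ by finitely many arcs $I_1,\dots,I_n$ from Lemma \ref{LOC}. The corresponding admissible sets may be taken bounded. Concatenate the open unit ball of $\CC_1$ with these sets to get a bounded admissible set $\OO\subset\CC_T$. We claim that there is $\varrho<1$ with
\begin{equation}\label{STRICT}
|S_T(x,w)-S_T(y,w)|_\HH\le\varrho\,|x-y|_\HH,\qquad x\in\RR_0,\ y\in\HH,\ w\in\OO\cap\CC_T(E).
\end{equation}
The difference $\zeta=v^{x,w}-v^{y,w}$ solves the linear equation $\pp_t\zeta=\pp(A\,\pp\zeta)$, where $A$ is comparable to $(|z^{x,w}|+|z^{y,w}|)^{r-1}$. By \eqref{UB}, $\int_1^T\|A_t\|_\infty\dd t\le C$. If $\zeta_1=0$ there is nothing to prove. Otherwise divide $\zeta$ by $\|\zeta_1\|_2$, and let
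$$Q=\int_1^T\!\!\int_\T A|\pp\zeta|^2=\frac{1-\|\zeta_T\|_2^2}2 .$$
By \eqref{GOOD}, for each $j$ there is $t_j\in[1,T]$ at which $\int_{I_j}A^{-1}\le C$ and $\int_\T A|\pp\zeta|^2\le CQ$. Let $c_j$ be the mean of $\zeta_{t_j}$ over $I_j$. Then $|c_j|\le C$, and the Cauchy--Schwarz inequality gives $|\zeta_{t_j}-c_j|^2\le CQ$ on $I_j$.

Choose $\chi_j\in C_c^1(I_j)$ equal to $1$ on open arcs $I_j'$ which still cover $\T$. Since $\|\zeta_t\|_2\le1$ for $t\ge1$,
$$\frac\dd{\dd t}\int_\T\chi_j^2(\zeta-c_j)^2\le-4\int_\T A\chi_j\chi_j'\,(\zeta-c_j)\,\pp\zeta\le C\|A\|_\infty^{1/2}\Big(\int_\T A|\pp\zeta|^2\Big)^{1/2}.$$
Integrating over $[t_j,T]$, we obtain $\int_{I_j'}(\zeta_T-c_j)^2\le C\sqrt Q$. The arcs $I_j'$ overlap and $\T$ is connected, so $|c_i-c_j|^2\le C\sqrt Q$ for all $i,j$. As $\zeta_T$ has mean zero,
$$1-2Q=\|\zeta_T\|_2^2\le\|\zeta_T-c_1\|_2^2\le C\sqrt Q .$$
Thus $Q$ is bounded below by a positive constant, and \eqref{STRICT} follows.

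Almost surely, $X_t^0\in\RR_0$ for all $t$. The events $\{(W_{kT+t}-W_{kT})_{t\le T}\in\OO\}$, $k\ge1$, are independent and have the same probability $\pi_0>0$. Apply \eqref{STRICT} with $x=X^0_{kT}$ when the $k$-th event occurs, and \eqref{CON} otherwise. This gives
$$\E\,\dm_{(k+1)T}\le2\,\E\sup_y|X^y_{(k+1)T}-X^0_{(k+1)T}|_\HH\le C(1-\pi_0+\pi_0\varrho)^k .$$
Since $\dm_t$ is non-increasing, \eqref{RED} holds.
\end{proof}

\section{Algebraic convergence under a symmetric noise}

Finally we prove Theorem \ref{MAIN}(4). Let $D$ be the unit ball of $\R^d$, $d\ge2$. We use the notation of Section 3 or Section 4, so $F(u)=\phi(\Delta u)$ or $F(u)=\operatorname{div}\phi(\nabla u)$. In the first case, the profile and the initial datum for \eqref{PM} are $-\Delta g$ and $-\Delta x$, with $g$ and $x$ as below. Lemma \ref{MP} and \eqref{CPL} allow us to compare solutions with smooth sub- and supersolutions on Lipschitz subdomains. The idea is that a symmetry forces $X^0$ to vanish to high order at the origin, so that perturbations survive there for a long time.

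\begin{proof}[Proof of Theorem $\ref{MAIN}(4)$]
\emph{Step 1. The noise.} Fix an integer $\kappa$ with $(\kappa-1)(r-1)\ge2r+1$, and let
$$\Psi(\xi)=\xi_1^\kappa-r\kappa^2\xi_1^{\kappa-2}\xi_2^2 .$$
At $(\xi_1,\xi_2)=(1,0)$ we have $\Delta\Psi=\kappa(\kappa-1)-2r\kappa^2<0$ and $\operatorname{div}\phi(\nabla\Psi)=\kappa^{r-1}\{r\kappa(\kappa-1)-2r\kappa^2\}<0$. By continuity and homogeneity, there is an integer $k\ge2$ such that
$$F(\Psi)\le0\quad\text{and}\quad\tfrac12\xi_1^\kappa\le\Psi\le\xi_1^\kappa\qquad\text{on }\Sigma:=\Big\{|\xi_2|<\xi_1\tan\frac\pi{2k}\Big\}.$$
The reflections in the two faces of $\Sigma$ generate a finite dihedral group with fundamental domain $\Sigma$. By antisymmetrizing a bump function, we get a non-zero $g\in C_c^\infty(D\cap\{\xi_1^2+\xi_2^2>1/4\})$ which is odd under both reflections. Let $W_t=g\beta_t$.

\medskip\emph{Step 2. Flatness of $X^0$.} Fix $t\ge1$. The event $\Gamma=\{\sup_{s\le t}|\beta_s|\le\sqrt t\}$ has a positive probability which does not depend on $t$. Comparison with spatial constants gives $|X_s^0-W_s|\le t\sup_{[0,t]}\|F(W)\|_\infty$ for $s\le t$. So on $\Gamma$,
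$$\sup_{s\le t}\|X_s^0\|_\infty\le M:=Ct^{1+r/2}.$$
By uniqueness, $X^0$ is odd under both reflections, so its trace on $D\cap\pp\Sigma$ vanishes. The noise vanishes on the convex domain $O=D\cap\Sigma\cap\{\xi_1<1/4\}$. Comparing there with $\pm2\cdot4^\kappa M\Psi$ and using the symmetry, we obtain on $\Gamma$
\begin{equation}\label{FLAT}|X_s^0(\xi)|\le C_1t^{1+r/2}|\xi|^\kappa,\qquad s\le t,\ |\xi|<1/4 .\end{equation}

\emph{Step 3. A perturbation that persists.} Fix $0\le x\in C_c^\infty(D)$ with $x=1$ on $\{|\xi|\le1/4\}$. Fix $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$ and $\chi=1$ on $\{|\xi|\le1/2\}$. Let $\vv=c_1t^{-1-r/2}$ and
$$\theta_s(\xi)=\vv^{\kappa-1}\Big\{\chi(\xi/\vv)-\frac14-\frac s{4t}\Big\},\qquad s\le t,\ |\xi|\le\vv .$$
If $c_1\in(0,1/4)$ is small enough, independently of $t$, then
$$F(\theta)\ge-C\vv^{r(\kappa-1)-2r}\ge-C\vv^\kappa\ge-\frac{\vv^{\kappa-1}}{4t}=\pp_s\theta,$$
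and \eqref{FLAT} gives $|X_s^0|\le\vv^{\kappa-1}/4$ for $|\xi|\le\vv$ on $\Gamma$. We have $\theta_0\le x$, and on $\Gamma$ also $\theta\le X^0\le X^x$ on the sphere $|\xi|=\vv$. Comparison in the ball $\{|\xi|<\vv\}$, where the noise vanishes, yields $X_t^x\ge\theta_t$ on $\Gamma$. Hence $X_t^x-X_t^0\ge\vv^{\kappa-1}/4$ for $|\xi|<\vv/2$ on $\Gamma$.

Recall that $\ell(u)=\int_Du$ is a bounded linear functional on $\HH$. The symmetry $W\mapsto-W$ gives $\E\,\ell(X_s^0)=0$ for all $s$, and so $\mu(\ell)=0$. Since $X_t^x\ge X_t^0$ a.s.,
$$C\,\W_1(P_t(x,\cdot),\mu)\ge P_t\ell(x)-\mu(\ell)=\E\int_D(X_t^x-X_t^0)\ge c\,\PP(\Gamma)\,\vv^{\kappa-1+d}.$$
This is the assertion, with $\gamma=(1+r/2)(\kappa-1+d)$.
\end{proof}

\end{document}
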